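\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pt}{\partial}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Approximation Schemes for Cut Problems\\ Parameterized by the Ratio of Optimum to Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give deterministic $(1+\e)$-approximation algorithms for weighted Multicut, Minimum Bisection, Sparsest Cut with arbitrary demands, and Unique Label Cover over a fixed alphabet. On inputs of length $N$ they take $2^{\poly(\al/\e)}N^{O(1)}$ time, where $\al$ is the optimal cut weight divided by the edge connectivity of the graph. The optimal cut may contain any number of edges. Enumerating near-minimum cuts takes $N^{O(\al)}$ time, and exact Minimum Bisection is W[1]-hard for this parameter.

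The algorithms come from a general reduction to exact algorithms parameterized by the number of cut edges. Its main ingredient is a short list of unweighted skeleton graphs, in one of which the optimal cut has only $\poly(\al/\e)\log\log n$ edges. We construct the skeletons by viewing cuts as unions of rectangles in the plane and repairing a sample wherever it is inaccurate.
\end{abstract}

\section{Introduction}

A cut problem asks for a partition of the vertices of a weighted graph that meets some requirement and cuts as little weight as possible. In Multicut, given pairs of vertices must be separated. In Minimum Bisection, the two sides must have equal size. In Sparsest Cut, the weight of the cut is divided by the demand that it separates. Polynomial-time algorithms approximate these problems to within polylogarithmic factors~\cite{GVY96,Rac08,ALN08}. Under the Unique Games Conjecture, no constant factor is possible for Multicut or Sparsest Cut~\cite{CKKRS06}.

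Much better results are available when the optimal cut is small, and two meanings of ``small'' have been studied. The first is that the cut has few edges. In 2011, Marx and Razgon~\cite{MR14} and Bousquet, Daligault and Thomass\'e~\cite{BDT18} proved that Multicut is fixed-parameter tractable in the number $k$ of cut edges. Chitnis et al.~\cite{CCHPP16} did the same for Unique Label Cover, and Cygan et al.~\cite{CLPPS19} for Minimum Bisection. All three problems can be solved in $2^{\poly(k)}$ times a polynomial. These algorithms do not help on a well-connected graph, where every cut has many edges.

The second meaning is that the cut has weight at most $\al\la$, where $\la$ is the edge connectivity. Karger and Stein~\cite{KS96} showed that all such cuts of an $n$-vertex graph can be listed in $n^{O(\al)}$ time, and tree packing extends this to partitions with more than two parts~\cite{Kar00,Tho08}. In a connected unweighted graph, a cut with $k$ edges has $\al\le k$, so $\al$ is the smaller parameter. The price is that it appears in the exponent of $n$. Karger's random skeletons~\cite{Kar99} link the two settings by turning a cut of weight $\al\la$ into one with $O(\al\e^{-2}\log n)$ edges. Because of the logarithm, even a $2^{O(k)}$-time algorithm takes $n^{O(\al/\e^2)}$ time on the skeleton.

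For Minimum $k$-Cut, where $\al$ is essentially the number of parts, this obstacle was overcome in a series of papers. Gupta, Lee and Li~\cite{GLL18} beat the factor $2$ in fixed-parameter time, and Kawarabayashi and Lin~\cite{KL20} improved the factor to $5/3+\e$. In 2020, Lokshtanov, Saurabh and Surianarayanan~\cite{LSS20} obtained an approximation scheme. They designed a new exact algorithm for Minimum $k$-Cut that is fast enough to absorb the logarithm. Chandrasekaran and Wang~\cite{CW21} followed this route for the min-max objective. To our knowledge, it has remained open whether Multicut, Minimum Bisection or Sparsest Cut has an approximation scheme that is fixed-parameter tractable in $\al$.

We show that all of them do, and for a parameter that is smaller than both of those above. Let $\la_e$ be the minimum weight of a cut separating the endpoints of an edge $e$. The \emph{normalized size} of a set $F$ of edges is
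\[ \sigma(F):=\sum_{e\in F}\frac{w(e)}{\la_e}\;\le\;\min\left\{|F|,\ \frac{w(F)}{\la}\right\}. \]
The normalized size of a solution is that of the edges it pays for. Unlike $w(F)/\la$, it does not grow when a weakly attached piece is added elsewhere in the graph.

\begin{theorem}\label{thm:main}
Consider Multicut, Minimum Bisection, Sparsest Cut with arbitrary demands, or Unique Label Cover over a fixed alphabet. There is a deterministic algorithm that takes an instance of length $N$ on a connected weighted graph, together with $\al\ge1$ and $0<\e\le1$, and runs in $2^{\poly(\al/\e)}N^{O(1)}$ time. If there is a solution of normalized size at most $\al$, it returns a solution whose value is at most $1+\e$ times that of the best such solution.
\end{theorem}

In particular, there is a constant $c>0$ such that these problems have polynomial-time approximation schemes whenever the optimal cut has weight at most $\la\log^c n$. Approximation is necessary: Appendix~\ref{sec:hard} shows that exact Minimum Bisection is W[1]-hard in $\OPT/\la$.

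Our reduction never examines the requirement placed on the partition. A \emph{partition problem} is one whose instances consist of a graph and a family of feasible partitions of its vertices, described without reference to the edges. The goal is a feasible partition that cuts minimum weight. Call the problem \emph{tractable} if, on unweighted multigraphs, a deterministic $2^{\poly(k)}N^{O(1)}$-time algorithm finds an optimal partition or reports that every feasible partition cuts more than $k$ edges.

\begin{theorem}\label{thm:general}
The conclusion of Theorem~\ref{thm:main} holds for every tractable partition problem.
\end{theorem}

We have not optimized the polynomial in the exponent. The reduction also uses the bound $2^{\poly(k)}$, so we do not claim it for arbitrary fixed-parameter algorithms.

\subsection{Our Techniques}

We use the exact algorithms as black boxes and improve the skeleton. If the optimal cut has $\poly(\al/\e)\log\log n$ edges in the skeleton, then a $2^{\poly(k)}$-time algorithm is fast enough. The $\log n$ in Karger's skeleton pays for a union bound over all cuts. An approximation algorithm needs less than that bound provides. No cut may become too light, since the exact algorithm would then prefer it, but only the optimal cut must avoid becoming too heavy.

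Tree packing gives an order of the vertices along which the optimal partition changes label only $O(\al)$ times. We call such a change a \emph{break}, and we treat partitions according to their number of breaks.

\paragraph{Few breaks.}
Draw the edge between the $i$-th and $j$-th vertices as the point $(i,j)$, as in algorithms for $2$-respecting cuts~\cite{MN20}. A partition with few breaks cuts exactly the points in a union of few rectangles. Following the $\e$-net construction of Aronov, Ezra and Sharir~\cite{AES10}, we split each rectangle into two pieces anchored at a dyadic vertical line. We then sample the points. Whenever a small anchored piece has too few samples, we add its point farthest from the anchor. Making one point responsible for each failure is the idea behind the quasi-uniform sampling of Varadarajan~\cite{Var10} and Chan et al.~\cite{CGKS12}; see Ezra~\cite{Ezr13} for related approximations of rectangles.

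After this repair no rectangle is too light, whatever the sample was. Each point is responsible for only polylogarithmically many pieces. A union bound over that many events shows that the repair is unlikely to touch the optimal cut, and this is how $\log n$ becomes $\log\log n$.

\paragraph{Many breaks.}
The errors of the rectangles add up, so this argument says nothing about partitions with many breaks. We exclude them by adding a path through the vertices in order. The path is light enough that $O(\al)$ breaks cost little, and heavy enough that a much larger number of breaks costs more than the optimum. Li~\cite{Li21} used a light auxiliary graph in the same way, to handle the cuts that his deterministic skeleton does not approximate.

\paragraph{Derandomization.}
The lower bounds hold for every sample, and the upper bound depends on only polylogarithmically many points. We can therefore try every sample from a small sample space and keep the best answer.

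\subsection{Preliminaries}

The input graph $G=(V,E)$ is connected and undirected, may have parallel edges, and has $n\ge4$ vertices. Its weights $w(e)$ are positive integers written in binary. Logarithms are to base $2$. We describe a partition by a labeling $\phi$ of $V$ and write $\pt_G\phi$ for the set of edges whose endpoints have different labels. Given an order $v_1,\ldots,v_n$ of $V$, a \emph{break} of $\phi$ is an index $i$ with $\phi(v_i)\ne\phi(v_{i+1})$.

In \emph{Multicut}, a partition is feasible if it separates every pair in a given list. In \emph{Minimum Bisection}, it must have two parts, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. In \emph{Sparsest Cut}, each pair of vertices has a nonnegative integer demand, and we minimize the weight of a two-sided cut divided by the total demand of the pairs it separates. In \emph{Unique Label Cover}, each edge carries a permutation of an alphabet, which should map the label of one specified endpoint to the label of the other. We minimize the weight of the edges that a labeling violates. Min UnCut is a special case with two labels.

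\subsubsection{Orders and Skeletons}

The first step adapts Karger's tree packing argument~\cite{Kar00} to the normalized size.

\begin{lemma}\label{lem:trees}
In deterministic polynomial time, we can compute a list of spanning trees of $G$ such that for every $F\subseteq E$, some tree in the list has at most $2\sigma(F)$ edges in $F$.
\end{lemma}
\begin{proof}
Give edge $e$ the capacity $w(e)/\la_e$. If $e$ lies in a cut of weight $C$, then $\la_e\le C$, so every cut has capacity at least $1$. By the theorem of Nash-Williams and Tutte, these capacities admit a fractional packing of spanning trees of total value at least $1/2$. A maximum fractional packing can be found in deterministic polynomial time~\cite{GM98}. If it gives value $y_T$ to the tree $T$, then $\sum_Ty_T|T\cap F|\le\sigma(F)$, and the lemma follows by averaging.
\end{proof}

\begin{claim}\label{clm:order}
If a labeling differs across at most $j$ edges of a spanning tree, then it has at most $2j$ breaks in a preorder of that tree.
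\end{claim}
\begin{proof}
The tree paths between consecutive vertices use each tree edge at most twice in total. The path at a break contains an edge across which the labeling differs.
\end{proof}

Our main technical result is the following construction of skeletons.

\begin{theorem}\label{thm:skeleton}
Suppose we are given $G$, an order of $V$, an integer $t\ge1$, and rationals $B>0$ and $0<\e\le1$. In deterministic $2^{\poly(t/\e)}N^{O(1)}$ time, we can compute a weight $U>0$ with $B/U\le\poly(t/\e)\log\log n$ and a list of unweighted multigraphs $H$ on $V$, with multiplicities in binary, such that:
\begin{enumerate}
\item For every $H$ in the list and every labeling $\phi$ with $U|\pt_H\phi|\le2B$,
\[ U|\pt_H\phi|\ge(1-\e)\,w(\pt_G\phi)-\e B. \]
\item For every labeling $\phi$ with at most $t$ breaks and $w(\pt_G\phi)\le B$, some $H$ in the list satisfies
\[ U|\pt_H\phi|\le w(\pt_G\phi)+\e B. \]
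\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t=\lfloor4\al\rfloor$ and $\e'=\e/10$. For a preorder of each tree from Lemma~\ref{lem:trees}, and for each power of two $B$ between $1$ and $2w(E)$, apply Theorem~\ref{thm:skeleton} with accuracy $\e'$. Let $k=\lfloor2B/U\rfloor$. In each skeleton, reduce all larger multiplicities to $k+1$, which changes neither the partitions that cut at most $k$ edges nor their costs. Run the exact algorithm with budget $k$ on each skeleton. Among the partitions found, return the one that is lightest in $G$.

Let $\phi^*$ be a feasible partition of normalized size at most $\al$ and weight $C$. By Lemma~\ref{lem:trees} and Claim~\ref{clm:order}, it has at most $t$ breaks in one of the orders. Take this order and the least power of two $B\ge\max\{C,1\}$. By property~(2), some skeleton has $U|\pt_H\phi^*|\le C+\e'B\le2B$. On this skeleton the exact algorithm finds a feasible $\phi$ with $|\pt_H\phi|\le|\pt_H\phi^*|$, so property~(1) gives
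\[ w(\pt_G\phi)\le\frac{C+2\e'B}{1-\e'}. \]
If $C\ge1$, then $B\le2C$ and the right side is at most $(1+\e)C$. If $C=0$, it is less than $1$, so $w(\pt_G\phi)=0$.

For the running time, write $k\le A\log\log n$ with $A=\poly(\al/\e)$. For any constant $c$ we have $k^c\le A^{2c}+(\log\log n)^{2c}$, and hence $2^{k^c}\le2^{\poly(\al/\e)}n^{o(1)}$.
\end{proof}

The proof uses the normalized size only to find a spanning tree that the optimum crosses few times. Thorup~\cite{Tho08} computes polynomially many trees, one of which a minimum $j$-cut crosses at most $2j-2$ times, and this problem is tractable by~\cite{CCHPP16}. So the same argument recovers a parameterized approximation scheme for the problem of~\cite{LSS20}, although with a worse dependence on the number of parts.

\subsubsection{Exact Algorithms}

We use three deterministic algorithms from the literature.

\begin{theorem}[Marx and Razgon~\cite{MR14}]\label{thm:multicut}
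In an unweighted graph, a multicut with at most $k$ edges can be found, if one exists, in $2^{O(k^3)}N^{O(1)}$ time.
\end{theorem}

\begin{theorem}[Chitnis et al.~\cite{CCHPP16}]\label{thm:ulc}
For unweighted Unique Label Cover over a fixed alphabet, a labeling that violates at most $k$ edges can be found, if one exists, in $2^{\poly(k)}N^{O(1)}$ time.
\end{theorem}

\begin{theorem}[Cygan et al.~\cite{CLPPS19}, weighted variant]\label{thm:bisection}
In a graph with real edge weights, a bisection of minimum weight among those cutting at most $k$ edges can be found, if one exists, in $2^{O(k^3)}N^{O(1)}$ time.
\end{theorem}

The first two extend to multigraphs by subdividing edges, and they give optimal solutions when we try every budget up to $k$. The third extends to multigraphs and to any prescribed side size $b\le n/2$, as follows. Keep at most $k+1$ edges between each pair of vertices. Replace each vertex by a clique on $k+2$ vertices, and replace each set of parallel edges by a matching between two cliques. Add one more isolated clique on $(n-2b)(k+2)$ vertices. Give all clique edges weight zero. A cut with at most $k$ edges cannot split a clique, so the bisections of the new graph with at most $k$ edges correspond to the cuts of the old one with at most $k$ edges and a side of size $b$.

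Multicut and Minimum Bisection are therefore tractable partition problems, and Theorem~\ref{thm:general} covers them. Sections~\ref{sec:anchored} and~\ref{sec:general} prove Theorem~\ref{thm:skeleton}. Section~\ref{sec:other} treats the other two problems of Theorem~\ref{thm:main}.

\section{Anchored Case}\label{sec:anchored}

We begin with points of unit weight and rectangles that all have one side on the same vertical line. This case contains the repair step, and the general case will use it directly.

A \emph{strip} is a finite set of points with two linear orders, called \emph{horizontal} and \emph{vertical}. The horizontal order will list the points by their distance from the line.

\begin{definition}
A \emph{run} of a strip is obtained by taking an initial segment of the horizontal order, and then a vertically consecutive subset of that segment. The \emph{tip} of a nonempty run is its last point in the horizontal order.
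\end{definition}

Fix an integer $s\ge1$, and call a run \emph{short} if it has at most $s$ points.

\begin{claim}\label{clm:runs}
Removing the tip of a run leaves a run. Each point of a strip is the tip of at most $s^2$ short runs.
\end{claim}
\begin{proof}
Let $X$ be a run with tip $x$. Then $X$ is vertically consecutive in the initial segment that ends at $x$. Hence $X\setminus\{x\}$ is vertically consecutive in the segment that ends just before $x$. Moreover, given $x$, the run is determined by how many of its points lie below $x$ and how many lie above. For a short run, both numbers are in $\{0,\ldots,s-1\}$.
\end{proof}

Now let $P$ be a set of points together with a collection of strips, each on a subset of $P$. Fix $0<p\le1$, $0<\eta\le1$ and a sample $Y\subseteq P$. A set $X\subseteq P$ is \emph{accurate} if
\[ \left|\frac{|X\cap Y|}{p}-|X|\right|\le\eta s. \]
A point is \emph{marked} if, in some strip, it is the tip of a short run that is not accurate. Let $Y^+$ be $Y$ with all marked points added, and let $Y^-$ be $Y$ with all marked points removed.

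\begin{lemma}\label{lem:repair}
For every sample $Y$ and every run $X$ of every strip,
\[ \frac{|X\cap Y^+|}{p}\ge(1-\eta)|X|-\eta s \qquad\text{and}\qquad \frac{|X\cap Y^-|}{p}\le(1+\eta)|X|+\eta s. \]
\end{lemma}
\begin{proof}
Suppose first that $X$ is short. Remove tips one at a time until the remaining run $X'$ is accurate. The process stops because the empty set is accurate. Each removed point was the tip of an inaccurate short run, so it is marked. Therefore
\[ \frac{|X\cap Y^+|}{p}\ge|X\setminus X'|+\frac{|X'\cap Y|}{p}\ge|X|-\eta s
\qquad\text{and}\qquad
\frac{|X\cap Y^-|}{p}\le\frac{|X'\cap Y|}{p}\le|X|+\eta s. \]
An arbitrary run splits along the vertical order into at most $|X|/s+1$ short runs. Summing the bounds for these proves the lemma.
\end{proof}

\section{General Case}\label{sec:general}

We now allow arbitrary rectangles and weights. A \emph{rectangle} is a product of two intervals of $[n]=\{1,\ldots,n\}$, and an \emph{$r$-region} is a disjoint union of at most $r$ rectangles. For a function $a$ on $[n]^2$, let $a(F)$ be its sum over the cells in $F$. We prove the following statement and deduce Theorem~\ref{thm:skeleton} from it at the end of the section.

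\begin{theorem}\label{thm:regions}
Suppose we are given $w:[n]^2\to\mathbb Q_{\ge0}$, an integer $r\ge1$, and rationals $B>0$ and $0<\de\le1$. There is a weight $U$, depending only on $n,B,r,\de$, with
\[ 1/\de\le B/U\le\poly(r/\de)\log\log n, \]
for which the following holds. In deterministic $2^{O(\log^2(2r/\de))}N^{O(1)}$ time, we can compute $U$ and a list of pairs of functions $a^+,a^-:[n]^2\to\mathbb Z_{\ge0}$, vanishing wherever $w$ does, such that:
\begin{enumerate}
\item For every pair in the list and every $r$-region $F$,
\[ Ua^+(F)\ge(1-\de)w(F)-\de B \qquad\text{and}\qquad Ua^-(F)\le(1+\de)w(F)+\de B. \]
\item For every $r$-region $F$ with $w(F)\le B$, some pair in the list satisfies
\[ |Ua^+(F)-w(F)|\le\de B \qquad\text{and}\qquad |Ua^-(F)-w(F)|\le\de B. \]
\end{enumerate}
\end{theorem}

By padding with zeros, we assume that $n$ is a power of two. Figure~\ref{fig:par} lists the parameters of the proof. Since $\eta\le1/8$, we have $s\ge2^{24}$, $s\ge4h$ and $\eta s\ge4h^4$. Since $1/\eta^2\le\sqrt s/64$, we also have $m\le16\kappa/\eta^2\le(\log s+1)\sqrt s\le s$, so $p\le1$. Finally, $B/U=m/2$ and $\log s=O(\log(2r/\de)+\log\log n)$, which gives the stated bounds on $B/U$.

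\begin{figure}[ht]\centering
\begin{tabular}{|c|l|l|}\hline
Par. & Value & Meaning\\\hline
$h$ & $\log n+1$ & number of dyadic levels\\\hline
$\eta$ & $\de/(8r)$ & accuracy for one run\\\hline
$s$ & least power of two that is at least $(8h/\eta)^4$ & maximum size of a short run\\\hline
$\kappa$ & $4\log s+4$ & degree of independence\\\hline
$m$ & least power of two that is at least $8\kappa/\eta^2$ & expected samples among $s$ points\\\hline
$p$ & $m/s$ & sampling probability\\\hline
$u$ & $2B/s$ & weight of a point\\\hline
$U$ & $u/p=2B/m$ & weight of a sampled point\\\hline
\end{tabular}
\caption{Parameters for Theorem~\ref{thm:regions}.}\label{fig:par}
\end{figure}

\subsection{Dyadic Strips}

Let $P$ be a set of at most $n^2s$ points, numbered $1,\ldots,|P|$, each located in a cell of $[n]^2$. Several points may share a cell. Write $P(F)$ for the points located in a set $F$ of cells.

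The \emph{dyadic intervals} are $[n]$ and the intervals obtained from it by repeated halving. Each dyadic interval $I$ gives two strips on the points whose first coordinate lies in $I$. In one, the horizontal order is by increasing first coordinate, and in the other it is by decreasing first coordinate. In both, the vertical order is by second coordinate. All ties are broken by the numbering. Every point belongs to $2h$ strips.

\begin{claim}\label{clm:two}
For every rectangle $R$, the set $P(R)$ is a disjoint union of at most two runs.
\end{claim}
\begin{proof}
Let $R=I\times J$. If $I$ is a single element, then it is dyadic. Otherwise, the midpoint of the smallest dyadic interval containing $I$ splits $I$ into a suffix of the left half and a prefix of the right half. The points whose first coordinate lies in a prefix or suffix of a dyadic interval form an initial segment of one of its strips. Among them, those with second coordinate in $J$ are vertically consecutive.
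\end{proof}

\subsection{Choosing the Sample}

We use the following tail bound.

\begin{lemma}[Bellare and Rompel~\cite{BR94}]\label{lem:tail}
Let $\kappa\ge4$ be even, and let $Z$ be a sum of $\kappa$-wise independent random variables in $[0,1]$, with $\mathbb E[Z]=\mu$. For every $A>0$,
\[ \Pr[|Z-\mu|\ge A]\le8\left(\frac{\kappa\mu+\kappa^2}{A^2}\right)^{\kappa/2}. \]
\end{lemma}

\begin{lemma}\label{lem:sample}
We can list $2^{O(\log^2s)}$ samples $Y\subseteq P$, in time $\poly(n,s)$ each, with the following property. For every $Q\subseteq P$ with $|Q|\le s$, there is a sample in the list for which $Q$ is accurate and has no marked point.
\end{lemma}
\begin{proof}
Let $\mathbb F$ be the field with $s^{12}$ elements. Identify its elements with $0,\ldots,s^{12}-1$ in any fixed way, and fix a subset $\mathbb F_0$ of size $ps^{12}$. For each integer $1\le q\le s^{12}$ and each polynomial $f$ over $\mathbb F$ of degree less than $\kappa$, list the sample
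\[ Y_{q,f}:=\{i\in P: f(i\bmod q)\in\mathbb F_0\}. \]
There are $s^{12(\kappa+1)}=2^{O(\log^2s)}$ such samples.

Given $Q$, let $\mathcal X$ consist of $Q$ and all short runs whose tip lies in $Q$. It suffices to find a sample for which every member of $\mathcal X$ is accurate. By Claim~\ref{clm:runs},
\[ |\mathcal X|\le1+s\cdot2h\cdot s^2\le s^4, \]
so the members of $\mathcal X$ contain at most $s^5$ points in total.

We choose $q$ as in perfect hashing~\cite{FKS84}. The numbers of these points have at most $s^{10}$ positive differences, and each difference has at most $\log|P|\le2h+\log s\le s$ prime factors. So one of the first $s^{11}+1$ primes divides none of the differences. Let $q$ be this prime, which is at most $s^{12}$. The points under consideration have distinct residues modulo $q$. For a uniformly random $f$, they therefore join the sample $\kappa$-wise independently, each with probability $p$.

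Let $X\in\mathcal X$. The mean of $|X\cap Y_{q,f}|$ is at most $m$, and $X$ is accurate if the deviation from the mean is at most $\eta m$. Since $\kappa\le m$, Lemma~\ref{lem:tail} shows that $X$ is inaccurate with probability at most
\[ 8\left(\frac{2\kappa}{\eta^2m}\right)^{\kappa/2}\le8\cdot2^{-\kappa}=\frac1{2s^4}. \]
A union bound over $\mathcal X$ shows that some $f$ works.
\end{proof}

\subsection{Removing the Unit Weight Assumption}

We turn weights into points by a standard application of the Beck--Fiala theorem to dyadic rectangles.

\begin{theorem}[Beck and Fiala~\cite{BF81}]\label{thm:bf}
Suppose we are given a family of sets in which each element lies in at most $\Delta$ sets, and a rational number $y(e)$ for each element. In deterministic polynomial time, we can find $z(e)\in\{\lfloor y(e)\rfloor,\lceil y(e)\rceil\}$ such that $|z(X)-y(X)|\le\Delta$ for every set $X$ in the family.
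\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:regions}]
For a cell $e$ with $w(e)>B$, set $a^+(e)=\lceil w(e)/U\rceil$ and $a^-(e)=0$ in every pair. These cells only help the inequalities of property~(1), and they lie in no region covered by property~(2). We may therefore assume that all weights are at most $B$.

Let $y=w/u$, so that $y(e)\le s/2$ for every cell. Apply Theorem~\ref{thm:bf} to the products of two dyadic intervals, with $\Delta=h^2$. Form $P$ by placing $z(e)$ points in each cell $e$. An interval is a disjoint union of at most $2h$ dyadic intervals, so every rectangle $R$ satisfies
\begin{equation}\label{eq:round}
\big||P(R)|-y(R)\big|\le4h^2\cdot h^2\le\eta s.
\end{equation}
For each sample $Y$ of Lemma~\ref{lem:sample}, find the marked points by examining all short runs. Let $a^+(e)$ and $a^-(e)$ count the points of $Y^+$ and $Y^-$ in cell $e$. The total time is $2^{O(\log^2s)}N^{O(1)}$, and $2^{O(\log^2s)}\le2^{O(\log^2(2r/\de))}n^{o(1)}$.

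For property~(1), let $R$ be a rectangle. Claim~\ref{clm:two}, Lemma~\ref{lem:repair} and~\eqref{eq:round} give
\begin{align*}
a^+(R)/p&\ge(1-\eta)|P(R)|-2\eta s\ge(1-\eta)y(R)-3\eta s,\\
a^-(R)/p&\le(1+\eta)|P(R)|+2\eta s\le(1+\eta)y(R)+4\eta s.
\end{align*}
Multiplying by $u=2B/s$, we obtain
\[ Ua^+(R)\ge(1-\eta)w(R)-6\eta B \qquad\text{and}\qquad Ua^-(R)\le(1+\eta)w(R)+8\eta B. \]
Property~(1) follows by summing over the rectangles of $F$, because $8r\eta=\de$.

For property~(2), let $Q=P(F)$. We have $y(F)\le s/2$, and $|Q|$ is within $r\eta s\le s/8$ of $y(F)$ by~\eqref{eq:round}. Hence $|Q|\le s$, and we may take the sample that Lemma~\ref{lem:sample} provides for $Q$. No point of $Q$ is marked, so $a^+(F)=a^-(F)=|Q\cap Y|$. Since $Q$ is accurate,
\[ \big|U|Q\cap Y|-w(F)\big|=u\left|\frac{|Q\cap Y|}{p}-y(F)\right|\le u(r+1)\eta s=2(r+1)\eta B\le\de B. \qedhere \]
\end{proof}

\subsection{Adding the Path}\label{sec:path}

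\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Let $v_1,\ldots,v_n$ be the given order. For $i<j$, give cell $(i,j)$ the total weight of the edges between $v_i$ and $v_j$. All other cells have weight zero. A labeling $\phi$ with $b$ breaks divides $[n]$ into $b+1$ intervals on which it is constant. Let $F_\phi$ be the union of $I\times J$ over the pairs of these intervals that have different labels. It is a $(b+1)^2$-region, and $w(F_\phi)=w(\pt_G\phi)$.

Apply Theorem~\ref{thm:regions} with
\[ \de:=\frac{\e}{4t} \qquad\text{and}\qquad r:=(\lfloor2/\de\rfloor+1)^2. \]
Let $g=\lceil\de B/U\rceil$. Since $U\le\de B$, we have $\de B\le gU\le2\de B$. For each function $a^+$ in the list, form a multigraph $H$ with $a^+(i,j)$ edges between $v_i$ and $v_j$, and add $g$ copies of the path $v_1,\ldots,v_n$. A labeling with $b$ breaks then satisfies
\begin{equation}\label{eq:cost}
U|\pt_H\phi|=Ua^+(F_\phi)+b\cdot gU.
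\end{equation}

Suppose that $U|\pt_H\phi|\le2B$. Then $b\le2/\de$ by~\eqref{eq:cost}, so $F_\phi$ is an $r$-region. Property~(1) now follows from property~(1) of Theorem~\ref{thm:regions}.

Suppose instead that $b\le t$ and $w(\pt_G\phi)\le B$. Again $F_\phi$ is an $r$-region. By property~(2) of Theorem~\ref{thm:regions}, some $H$ satisfies
\[ U|\pt_H\phi|\le w(\pt_G\phi)+\de B+2t\de B\le w(\pt_G\phi)+\e B, \]
which is property~(2).
\end{proof}

\section{Other Objectives}\label{sec:other}

Unique Label Cover and Sparsest Cut are not partition problems. In this section we handle them with Theorem~\ref{thm:regions}, which completes the proof of Theorem~\ref{thm:main}. As before, $t=\lfloor4\al\rfloor$.

\subsection{Unique Label Cover}

Let the alphabet have $q$ labels, and let $\phi^*$ be a labeling whose violated edges have normalized size at most $\al$. One of the trees of Lemma~\ref{lem:trees} contains at most $2\al$ of these edges, and we try all the trees. Working from the root of the tree downward, rename the labels at each vertex so that every tree edge carries the identity permutation. After this renaming, $\phi^*$ differs only across violated tree edges. By Claim~\ref{clm:order}, it has at most $t$ breaks in a preorder $v_1,\ldots,v_n$.

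Direct each edge from its earlier endpoint to its later one, inverting its permutation if necessary. Number the permutations $\pi_0,\ldots,\pi_{q!-1}$. In the grid $[q!\,n]^2$, give cell $(cn+i,j)$ the total weight of the edges from $v_i$ to $v_j$ that carry $\pi_c$. For a labeling $\phi$ with $b$ breaks, let $F_\phi$ be the union of the rectangles $(cn+I)\times J$, where $I$ and $J$ range over its $b+1$ intervals and $\pi_c$ does not map the label of $I$ to the label of $J$. This is a $q!(b+1)^2$-region, and its weight is the weight that $\phi$ violates.

Repeat the construction of Section~\ref{sec:path} with $r$ multiplied by $q!$. Cell $(cn+i,j)$ now contributes $a^+(cn+i,j)$ edges from $v_i$ to $v_j$ that carry $\pi_c$, and the path edges carry the identity. Equation~\eqref{eq:cost} holds with violated edges in place of cut edges, so both properties of Theorem~\ref{thm:skeleton} hold in the same sense. The last two paragraphs of the proof of Theorem~\ref{thm:general} use only these properties and the bound on the breaks of $\phi^*$. They give the required scheme when we use Theorem~\ref{thm:ulc} as the exact algorithm.

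\subsection{Sparsest Cut}

For a ratio we need both functions of Theorem~\ref{thm:regions}: the edge weights must not be underestimated, and the demands must not be overestimated. Let $\phi^*$ be a two-sided cut of normalized size at most $\al$ that separates positive demand. Let $C$ be its weight and $\rho^*$ its ratio. By trying $\poly(N/\e)$ possibilities, we may assume that we have
\begin{itemize}
\item an order in which $\phi^*$ has at most $t$ breaks,
\item a power of two $B$ with $2C\le B<4C$, and
\item a power $\rho$ of $1+\e/8$ with $(1+\e/4)\rho^*\le\rho\le(1+\e/2)\rho^*$.
\end{itemize}
Place the edge weights $w$ on the grid as in Section~\ref{sec:path}, and place the demands multiplied by $\rho$ in the same way to obtain a function $d$. With $F^*=F_{\phi^*}$, we have $w(F^*)=C$ and $(1+\e/4)C\le d(F^*)\le B$.

Apply Theorem~\ref{thm:regions} to both $w$ and $d$, with $\de=\e/100$ and $r=(t+1)^2$. The two applications have the same $U$. Set
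\[ L:=\lceil4B/U\rceil \qquad\text{and}\qquad k:=t(L+1)+L. \]
For each $a^+$ from the list for $w$ and each $a^-$ from the list for $d$, build a multigraph as follows. Between $v_i$ and $v_j$, put $a^+(i,j)$ edges of weight $1$ and $a^-(i,j)$ edges of weight $-1$. Add $L+1$ copies of the path $v_1,\ldots,v_n$ with weight $0$. Using Theorem~\ref{thm:bisection} for every side size, find a cut of minimum weight among those with at most $k$ edges. Of all the cuts found, return the one with the best ratio in the original instance. Since $k\le\poly(\al/\e)\log\log n$, the running time is as claimed.

To prove correctness, consider the functions $a^+$ and $a^-$ that property~(2) of Theorem~\ref{thm:regions} provides for $F^*$. Then $a^+(F^*)+a^-(F^*)\le2(1+\de)B/U\le L$, so $\phi^*$ cuts at most $k$ edges. The cut $\phi$ found for this multigraph therefore satisfies
\[ U\big(a^+(F_\phi)-a^-(F_\phi)\big)\le w(F^*)-d(F^*)+2\de B\le-\frac{\e B}{16}+2\de B. \]
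It cuts at most $k<(t+1)(L+1)$ edges, so it has at most $t$ breaks and $F_\phi$ is an $r$-region. Property~(1) gives
\[ (1-\de)w(F_\phi)-(1+\de)d(F_\phi)\le-\frac{\e B}{16}+4\de B<0. \]
Thus $\phi$ separates positive demand, and its ratio is
\[ \rho\cdot\frac{w(F_\phi)}{d(F_\phi)}<\frac{1+\de}{1-\de}\left(1+\frac\e2\right)\rho^*\le(1+\e)\rho^*. \]

\begin{thebibliography}{CCHPP16}\small

\bibitem[AES10]{AES10} B.~Aronov, E.~Ezra, and M.~Sharir. Small-size $\e$-nets for axis-parallel rectangles and boxes. \emph{SIAM J. Comput.}, 2010.

\bibitem[ALN08]{ALN08} S.~Arora, J.~R. Lee, and A.~Naor. Euclidean distortion and the sparsest cut. \emph{J. Amer. Math. Soc.}, 2008.

\bibitem[BDT18]{BDT18} N.~Bousquet, J.~Daligault, and S.~Thomass\'e. Multicut is FPT. \emph{SIAM J. Comput.}, 2018.

\bibitem[BF81]{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 1981.

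\bibitem[BR94]{BR94} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.

\bibitem[Cai08]{Cai08} L.~Cai. Parameterized complexity of cardinality constrained optimization problems. \emph{Comput. J.}, 2008.

\bibitem[CCHPP16]{CCHPP16} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.}, 2016.

\bibitem[CGKS12]{CGKS12} T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. In \emph{SODA}, 2012.

\bibitem[CKKRS06]{CKKRS06} S.~Chawla, R.~Krauthgamer, R.~Kumar, Y.~Rabani, and D.~Sivakumar. On the hardness of approximating multicut and sparsest-cut. \emph{Comput. Complexity}, 2006.

\bibitem[CLPPS19]{CLPPS19} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. Minimum bisection is fixed-parameter tractable. \emph{SIAM J. Comput.}, 2019.

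\bibitem[CW21]{CW21} K.~Chandrasekaran and W.~Wang. Fixed parameter approximation scheme for min-max $k$-cut. In \emph{IPCO}, 2021.

\bibitem[Ezr13]{Ezr13} E.~Ezra. Small-size relative $(p,\e)$-approximations for well-behaved range spaces. In \emph{SoCG}, 2013.

\bibitem[FKS84]{FKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 1984.

\bibitem[GLL18]{GLL18} A.~Gupta, E.~Lee, and J.~Li. An FPT algorithm beating 2-approximation for $k$-cut. In \emph{SODA}, 2018.

\bibitem[GM98]{GM98} H.~N. Gabow and K.~S. Manu. Packing algorithms for arborescences (and spanning trees) in capacitated graphs. \emph{Math. Program.}, 1998.

\bibitem[GVY96]{GVY96} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 1996.

\bibitem[Kar99]{Kar99} D.~R. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.}, 1999.

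\bibitem[Kar00]{Kar00} D.~R. Karger. Minimum cuts in near-linear time. \emph{J. ACM}, 2000.

\bibitem[KL20]{KL20} K.~Kawarabayashi and B.~Lin. A nearly $5/3$-approximation FPT algorithm for min-$k$-cut. In \emph{SODA}, 2020.

\bibitem[KS96]{KS96} D.~R. Karger and C.~Stein. A new approach to the minimum cut problem. \emph{J. ACM}, 1996.

\bibitem[Li21]{Li21} J.~Li. Deterministic mincut in almost-linear time. In \emph{STOC}, 2021.

\bibitem[LSS20]{LSS20} D.~Lokshtanov, S.~Saurabh, and V.~Surianarayanan. A parameterized approximation scheme for min $k$-cut. In \emph{FOCS}, 2020.

\bibitem[MN20]{MN20} S.~Mukhopadhyay and D.~Nanongkai. Weighted min-cut: sequential, cut-query, and streaming algorithms. In \emph{STOC}, 2020.

\bibitem[MR14]{MR14} D.~Marx and I.~Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. \emph{SIAM J. Comput.}, 2014.

\bibitem[R{\"a}c08]{Rac08} H.~R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. In \emph{STOC}, 2008.

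\bibitem[Tho08]{Tho08} M.~Thorup. Minimum $k$-way cuts via deterministic greedy tree packing. In \emph{STOC}, 2008.

\bibitem[Var10]{Var10} K.~Varadarajan. Weighted geometric set cover via quasi-uniform sampling. In \emph{STOC}, 2010.

\end{thebibliography}

\appendix

\section{Hardness of Exact Bisection}\label{sec:hard}

We adapt the standard reduction from Clique to cuts with a prescribed side size~\cite{Cai08} so that it produces a well-connected graph.

\begin{theorem}
Minimum Bisection with polynomially bounded integer weights is W[1]-hard when parameterized by $\OPT/\la$.
\end{theorem}
\begin{proof}
Deciding whether a regular graph has a clique on $k$ vertices is W[1]-hard~\cite{Cai08}. Let $G_0$ be a simple $\Delta$-regular graph on $\nu>2k$ vertices, with unit weights. Add vertices $z_1,\ldots,z_{\nu-2k}$, joined in a path by edges of weight $(2k+1)\nu+1$. Then add a complete graph of unit edges on $V(G_0)\cup\{z_1\}$. The resulting graph has $2(\nu-k)$ vertices and edge connectivity at least $\nu$.

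Consider a bisection that cuts no edge of the path. One side consists of the path and a set $S$ of $k$ vertices of $G_0$. If $S$ spans $e(S)$ edges of $G_0$, the weight of the bisection is
\[ (k+1)(\nu-k)+k\Delta-2e(S)\le(2k+1)\nu. \]
Every optimal bisection therefore has this form, and $\OPT/\la\le2k+1$. The optimum equals $(k+1)(\nu-k)+k\Delta-k(k-1)$ exactly when $G_0$ has a clique on $k$ vertices.
\end{proof}

\end{document}
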